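\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}[Cor]{Lemma}
\newtheorem{Prop}[Cor]{Proposition}

\renewcommand\ge{\geqslant} \renewcommand\le{\leqslant}
\def\R{{\mathbb R}} \def\Z{{\mathbb Z}} \def\N{{\mathbb N}} \def\Q{{\mathbb Q}}
\def\cF{{\mathcal F}} \def\cS{{\mathcal S}} \def\e{\varepsilon}
\def\alg{\mathrm{alg}} \def\trans{\mathrm{trans}} \def\rPfaff{\mathrm{rPfaff}}
\def\so{\#o}
\def\norm#1{\Vert #1\Vert}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Wilkie's conjecture without parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the polylogarithmic counting theorem of
  Binyamini, Novikov and Zak for sharply o-minimal structures, which
  implies Wilkie's conjecture for $\R_{\exp}$. Smooth parametrization is
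  replaced by a lemma on approximation by linear subspaces, whose proof
  uses Taylor's formula in a single variable and no estimate for mixed
  derivatives.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}

Throughout, $(\cS,\Omega)$ is a \so-minimal structure with sharp cell
decomposition and sharp derivatives. These terms are recalled in
\S\ref{sec:sharp}. The principal example is the structure $\R_\rPfaff$
generated by restricted Pfaffian functions, discussed in
\S\ref{sec:pfaff}.

The \emph{algebraic part} $X^\alg$ of a set $X\subset\R^n$ is the union of
its connected semialgebraic subsets of positive dimension, and
$X^\trans$ is the rest of $X$. Write $H(\cdot)$ for the absolute
multiplicative Weil height. For positive integers $g,H$ put
\begin{equation}
  X(g,H):=\{\xi\in X: [\Q(\xi):\Q]\le g,\ \max_i H(\xi_i)\le H\}.
\end{equation}
Our purpose is to give a simple proof of the main theorem of \cite{bnz}.

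\begin{Thm}\label{thm:main}
  Every $X\in\Omega_{\cF,D}$ satisfies
  \begin{equation}
    \#X^\trans(g,H)\le\poly_\cF(D,g,\log H).
  \end{equation}
\end{Thm}

The passage to the unrestricted exponential is the one found in
\cite{bnz}.

\begin{Cor}[Wilkie's conjecture]\label{cor:wilkie}
  For $X$ definable in $\R_{\exp}$ one has
  $\#X^\trans(g,H)\le\poly_X(g,\log H)$.
\end{Cor}
\begin{proof}
  Wilkie's model completeness theorem \cite{wilkie:mc} presents $X$ as a
  coordinate projection of the zero set $Y\subset\R^L$ of a polynomial in
  $x_1,\ldots,x_L,e^{x_1},\ldots,e^{x_L}$. Let $X_M$ be the projection of
  $Y\cap[-M,M]^L$. Rescaling this cube to $[0,1]^L$ changes the
  coefficients of the Pfaffian equations involved, but not their number or
  degrees. So in $\R_\rPfaff$ the format and degree of $X_M$ are bounded
  independently of $M$. The set $X(g,H)$ is finite by Northcott's theorem,
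  hence lies in some $X_M$. Since $X_M^\alg\subset X^\alg$, we get
  $X^\trans(g,H)\subset X_M^\trans(g,H)$, and Theorem~\ref{thm:main}
  applies.
\end{proof}

The proof also yields the refinement in terms of blocks. Given real
polynomials $Q_1,\ldots,Q_c$ in $n$ variables, where $0\le c\le n$, consider
the semialgebraic manifold
\begin{equation}
  M(Q_1,\ldots,Q_c):=\{Q_1=\cdots=Q_c=0,\ dQ_1\wedge\cdots\wedge dQ_c\neq0\},
\end{equation}
understood to be $\R^n$ if $c=0$. A \emph{block of degree $d$} is a
nonempty, connected, definable, relatively open subset of such a manifold
with $\deg Q_i\le d$ for all $i$.

\begin{Thm}\label{thm:blocks}
  Let $X\subset\R^n$ belong to $\Omega_{\cF,D}$. Then $X(g,H)$ is covered
  by $\poly_\cF(D,g,\log H)$ blocks contained in $X$, each of degree
  $\poly_n(g,\log H)$.
\end{Thm}

A block of dimension zero is a point. In a block of positive dimension
every point has a connected semialgebraic relative neighborhood, so such a
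block contained in $X$ lies in $X^\alg$. Thus Theorem~\ref{thm:main}
follows from Theorem~\ref{thm:blocks}. So does \cite[Theorem~2]{bnz}: our
blocks are basic blocks in the sense of Pila \cite{pila:blocks}, and one
may take a connected component of $M(Q_1,\ldots,Q_c)$ as semialgebraic
closure. By semialgebraic cell decomposition this component has format
$O_n(1)$ and degree $\poly_n(d)$.

\subsection{A linear approximation lemma}

The following statement takes the place of the Yomdin--Gromov lemma.

\begin{Lem}\label{lem:approx}
  Let $A\subset\R^n$ have dimension at most $m$, where $m\le n$, and let
  $f:A\to[-1,1]^N$ be a map whose coordinates $f_i$ lie in
  $\Omega_{\cF,D}$. For every integer $r\ge1$ there is a collection
  $\{V_\eta\}$ of linear subspaces of $\R^N$, with
  \begin{equation}
    \#\{V_\eta\}\le\poly_\cF(D,N,r),\qquad \dim V_\eta\le r^m,
  \end{equation}
  such that each point of $f(A)$ is within $\ell_\infty$-distance
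  $4^m2^{-r}$ of some $V_\eta$.
\end{Lem}

To prove it we expand $f(x,y)$ in the last variable only. The value
$f(x,y)$ is then close to the span of $r$ vectors of Taylor coefficients.
These coefficients are bounded definable functions of the $m-1$ variables
$x$, and we apply the lemma to them by induction. The number of functions
grows from $N$ to $Nr$, which is harmless because the bound is polynomial
in $N$. Only the values of the coefficients matter, so their derivatives in
$x$ never have to be compared with those of $f$.

To count points we take for $f$ the vector of monomials of degree less than
$d$ in each variable, on a set of dimension $n-1$. For suitable $d$ and $r$
their number $d^n$ is much larger than $r^{n-1}$, and the pigeonhole
principle gives an integer vector almost orthogonal to $V_\eta$. This
vector is the auxiliary polynomial.

\subsection{Background}

\subsubsection{The Pila--Wilkie theorem}
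Extending the work of Bombieri and Pila \cite{bp} on curves, Pila and
Wilkie \cite{pw} proved that $\#X^\trans(1,H)=O_{X,\e}(H^\e)$ for every $X$
definable in an o-minimal expansion of the real field. Their proof covers
$X$ by charts with bounded derivatives up to order $r$, following Yomdin
\cite{yomdin} and Gromov \cite{gromov}. On small pieces of each chart the
rational points are then interpolated by a hypersurface.

\subsubsection{The Wilkie conjecture}
The polylogarithmic bound for $\R_{\exp}$ was conjectured in \cite{pw}. To
reach it by the same route one needs the number of charts to be polynomial
in $r$ and in the degree of $X$. Pila \cite{pila:pfaff} treated Pfaff
curves. Binyamini and Novikov \cite{bn:re} treated restricted elementary
functions, using complex analysis in place of charts. The conjecture was
settled by Binyamini, Novikov and Zak \cite{bnz}, who constructed
polynomially many $C^r$ charts covering $X$ up to an exponentially small
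error. More recently the complex cells of \cite{bn:cells} were used by
Carmon \cite{carmon} to prove the bound in analytically generated
structures, and by Binyamini, Carmon and Novikov \cite{bcn} to adjoin the
unrestricted exponential to these with uniform bounds. Those results rest
on different hypotheses, and we do not reprove them.

\subsubsection{Relation to earlier proofs}
The closest work is \cite{bnz}. Most of the effort there goes into passing
from one variable to several. This involves a Lipschitz reduction in
families, definable curves along which each mixed derivative is nearly
maximal, an induction on derivatives along these curves, norm estimates for
compositions, and the removal of the non-smooth locus. The induction on
Taylor coefficients in \S\ref{sec:induction} replaces all of these steps,
and it is the new point of this paper. It produces no parametrization, and
the counting needs none.

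The other ingredients are known, and we include their proofs. Bounding
derivatives of constant sign goes back to Bernstein \cite{bernstein}.
Related estimates were applied to point counting in
\cite{pila:pfaff,wilkie:notes}, and they are used in \cite{bnz}, as here,
on intervals shrinking geometrically toward the endpoints. Taking the
fastest coordinate as a parameter is the usual first step in proofs of the
Yomdin--Gromov lemma. The use of Siegel's lemma rather than determinants is
due to Wilkie \cite{wilkie:notes}; see also Habegger \cite{habegger}. The
idea of concluding by induction on the ambient dimension is taken from
Bhardwaj and van den Dries \cite{bd}.

\subsection{Asymptotic notation}

We write $O_a(1)$ for a quantity bounded in terms of $a$ alone. We write
$\poly_a(b)$ for a quantity bounded by a polynomial in $b$ with positive
coefficients, the polynomial depending only on $a$. Both bounds may also
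depend on $(\cS,\Omega)$.

\section{Sharply o-minimal structures}
\label{sec:sharp}

\subsection{The axioms}

We use the definitions of \cite{bnz}. Let $\cS$ be an o-minimal expansion
of the real field. Let $\Omega_{\cF,D}$, for $\cF,D\in\N$, be collections of
definable sets that increase with both indices and together contain all
definable sets. Members of $\Omega_{\cF,D}$ have ambient dimension at most
$\cF$, and are said to have \emph{format} $\cF$ and \emph{degree} $D$. A
function belongs to $\Omega_{\cF,D}$ if its graph does. The pair
$(\cS,\Omega)$ is \emph{\so-minimal} under the following conditions.
\begin{enumerate}
\item Taking the complement, forgetting the last coordinate, and
  multiplying by $\R$ on either side all send $\Omega_{\cF,D}$ into
  $\Omega_{\cF+1,D}$.
\item Finitely many sets of format $\cF$ in the same $\R^n$, with degrees
  summing to $D$, have their union in $\Omega_{\cF,D}$ and their
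  intersection in $\Omega_{\cF+1,D}$.
\item The zero set of a real polynomial of degree $d$ in $n$ variables
  belongs to $\Omega_{n,d}$.
\item A subset of $\R$ in $\Omega_{\cF,D}$ has $\poly_\cF(D)$ connected
  components.
\end{enumerate}
Consider a first-order formula of length $O_\cF(1)$, whose atoms are sets
in $\Omega_{\cF,D}$ and polynomial equations and inequalities of degree at
most $D$. By (1)--(3) it defines a set in $\Omega_{O_\cF(1),\poly_\cF(D)}$.
We use this without comment.

\subsection{Sharp cell decomposition}

This is the requirement that any $k$ subsets of $\R^n$ in $\Omega_{\cF,D}$
admit a compatible cylindrical decomposition into $\poly_\cF(D,k)$ cells,
each in $\Omega_{O_\cF(1),\poly_\cF(D)}$. All decompositions below are of
this kind. Note that the format and degree of the cells do not depend on
$k$.

We recall from \cite{vdd} that a cell of dimension $m$ is mapped
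bijectively onto an open cell of $\R^m$ by a coordinate projection. An open
cell of $\R^m$ has the form
\begin{equation}
  C\odot(a,b):=\{(x,y):x\in C,\ a(x)<y<b(x)\},
\end{equation}
where $C\subset\R^{m-1}$ is a cell and $a,b$ are continuous or identically
infinite.

\subsection{Sharp derivatives}

This is the requirement that for $f:\R^m\to\R$ in $\Omega_{\cF,D}$, each
partial derivative of order $j$ belongs to
$\Omega_{O_\cF(1),\poly_\cF(D,j)}$. The derivative is taken on the interior
of the locus where $f$ is $C^j$, which is dense by o-minimality
\cite[Chapter~7]{vdd}. We only need the following consequence, and
Theorems~\ref{thm:main} and~\ref{thm:blocks} hold whenever it does.
\begin{itemize}
\item[(D)] For $f:\R^m\to\R$ in $\Omega_{\cF,D}$ and $r\in\N$ there is a
  dense open set $U\subset\R^m$ on which $f$ is $C^r$, such that the
  restrictions of $\partial^jf/\partial x_m^j$ to $U$, for $0\le j\le r$,
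  belong to $\Omega_{O_\cF(1),\poly_\cF(D,r)}$.
\end{itemize}

\section{The restricted sub-Pfaffian structure}
\label{sec:pfaff}

This section checks that $\R_\rPfaff$ is an example of our setting. It is
needed for Corollary~\ref{cor:wilkie}, but plays no part in the proofs of
Theorems~\ref{thm:main} and~\ref{thm:blocks}.

A \emph{semi-Pfaffian} set $Z\subset[0,1]^L$ is a Boolean combination of
sign conditions on polynomials in the coordinates and in a Pfaffian chain
defined near $[0,1]^L$. Its degree is the sum of the degrees of these
polynomials. Its format bounds $L$, the length of the chain and the degrees
of the differential equations of the chain. Identify $(0,1)$ with $\R$ by
$\psi(u)=(2u-1)/(u(1-u))$. We quote two results.
\begin{enumerate}
\item[(i)] (Binyamini--Vorobjov \cite[Theorems~1 and~2]{bv}; see also
  \cite[\S1.5.3]{bnz:cd}.) There is a filtration $\Omega$ making
  $\R_\rPfaff$ \so-minimal with sharp cell decomposition, with the
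  following description up to replacing $(\cF,D)$ by
  $(O_\cF(1),\poly_\cF(D))$. A set $X$ is in $\Omega_{\cF,D}$ exactly when
  $\psi^{-1}(X)$ is a union of projections of connected components of
  semi-Pfaffian sets of format $\cF$, with degrees summing to at most $D$.
\item[(ii)] (Gabrielov--Vorobjov \cite[Theorem~1]{gv}.) A semi-Pfaffian set
  of format $\cF$ and degree $D$ is a union of $\poly_\cF(D)$ smooth
  semi-Pfaffian strata of format $O_\cF(1)$ and degree $\poly_\cF(D)$. The
  equations of a stratum of codimension $c$ include $c$ functions whose
  differentials are independent along it.
\end{enumerate}
The next proof is the implicit differentiation argument of \cite[\S3]{bnz},
reduced to what (D) requires.

\begin{Prop}
  The structure $(\R_\rPfaff,\Omega)$ satisfies {\rm(D)}.
\end{Prop}
\begin{proof}
  Put $x=(\psi(u_1),\ldots,\psi(u_m))$ and $w=\psi(u_{m+1})$. By (i) and
  (ii), the graph of $f$ is the union of the images under $(x,w)$ of
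  $\poly_\cF(D)$ manifolds $S\subset\R^L$ in
  $\Omega_{O_\cF(1),\poly_\cF(D)}$. Each $S$ is open in a set
  $\{h_1=\cdots=h_c=0\}$, where the $h_i$ are Pfaffian of degree
  $\poly_\cF(D)$ with differentials independent along $S$.

  For $K\subset\{m+1,\ldots,L\}$ of size $c$, let $S_K\subset S$ be the set
  where $\Delta_K:=\det(\partial h_i/\partial u_l)_{i\le c,\,l\in K}$ is
  nonzero. The sets $S_K$ cover exactly the points at which $x:S\to\R^m$ is
  a submersion. By Sard's theorem the union $U$ of the open sets $x(S_K)$,
  over all $S$ and $K$, is dense. Since $w=f\circ x$ on $S_K$, the function
  $f$ is analytic on $U$.

  Cramer's rule gives a vector field $v$ tangent to $S_K$ that lifts
  $\partial/\partial x_m$. Clearing denominators, write $v=J^{-1}v_0$ and
  $w=G_0/J$, where $J$, $G_0$ and the coefficients of $v_0$ are Pfaffian of
  degree $\poly_\cF(D)$ and $J$ has no zeros on $S_K$. Then on $S_K$
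  \begin{equation}
    \frac{\partial^jf}{\partial x_m^j}\circ x=v^j(w)=\frac{G_j}{J^{2j+1}},
    \qquad G_{j+1}:=Jv_0(G_j)-(2j+1)G_jv_0(J).
  \end{equation}
  All $G_j$ use the same chain, and $\deg G_j\le(j+1)\poly_\cF(D)$. The
  graph of $\partial^jf/\partial x_m^j$ over $U$ is the union of the images
  of the $S_K$ under $(x,G_j/J^{2j+1})$. It therefore has format $O_\cF(1)$
  and degree $\poly_\cF(D,j)$.
\end{proof}

\section{Proof of the approximation lemma}

\subsection{Functions of one variable}

Let $I:=(0,1)$ and $\delta(t):=\min(t,1-t)$. Call $\phi:I\to[-1,1]$
\emph{$r$-regular} if it is $C^{r+1}$, satisfies $|\phi'|\le2$, and none of
$\phi',\ldots,\phi^{(r+1)}$ changes sign. For $\theta\in I$ put
\begin{equation}
  c_j(\phi,\theta):=\frac{\phi^{(j)}(\theta)}{j!}
  \Big(\frac{\delta(\theta)}6\Big)^j,\qquad 0\le j<r.
\end{equation}

\begin{Lem}\label{lem:one}
  If $\phi$ is $r$-regular then $|c_j(\phi,\theta)|\le1$ for all $j$ and
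  $\theta$. Moreover, there is a set $\Theta\subset I$ of at most $16r$
  points with the following property. For each $t\in I$ there are
  $\theta\in\Theta$ and $\tau\in[-\frac12,\frac12]$ such that every
  $r$-regular $\phi$ satisfies
  \begin{equation}
    \Big|\phi(t)-\sum_{j<r}c_j(\phi,\theta)\tau^j\Big|\le2\cdot2^{-r}.
  \end{equation}
\end{Lem}
\begin{proof}
  Let $s\in I$ and $1\le j\le r$. The function $|\phi^{(j)}|$ is monotone.
  Take a step $h$ with $0<|h|<\delta(s)/j$, in a direction in which
  $|\phi^{(j)}|$ does not decrease. By the mean value theorem for finite
  differences there is $s'$ between $s$ and $s+jh$ with
  \begin{equation}
    |h^j\phi^{(j)}(s)|\le|h^j\phi^{(j)}(s')|
    =\Big|\sum_{i=0}^j(-1)^i\binom ji\phi(s+ih)\Big|\le2^j.
  \end{equation}
  Letting $|h|\to\delta(s)/j$ and using $j^j\le e^jj!$ gives
  \begin{equation}\label{eq:bernstein}
    \frac{|\phi^{(j)}(s)|}{j!}\le\Big(\frac{2e}{\delta(s)}\Big)^j.
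  \end{equation}
  The first assertion follows, as $2e<6$.

  Let $\Theta$ consist of the points $\frac12(\frac{11}{12})^k$, for
  $0\le k<8r$, and their reflections in $\frac12$. Since
  $(\frac{11}{12})^8<\frac12$, each $t\in I$ is within $2^{-r-1}$ of a point
  $t'$ satisfying $|t'-\theta|\le\delta(\theta)/12$ for some
  $\theta\in\Theta$. Put $\tau:=6(t'-\theta)/\delta(\theta)$. For $s$
  between $\theta$ and $t'$ we have
  $\delta(s)\ge\frac{11}{12}\delta(\theta)$, and hence
  $2e/\delta(s)\le6/\delta(\theta)$. By Taylor's formula and
  \eqref{eq:bernstein} with $j=r$, the sum in the statement differs from
  $\phi(t')$ by at most $|\tau|^r\le2^{-r}$. Finally
  $|\phi(t)-\phi(t')|\le2^{-r}$, because $|\phi'|\le2$.
\end{proof}

\subsection{Reduction to bounded $y$-derivative}

We prove Lemma~\ref{lem:approx} by induction on $m$, for all formats at
once. As $m\le n\le\cF$, the dependence of the bounds on $m$ is absorbed in
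$\cF$. For $m=0$ the set $A$ has $\poly_\cF(D)$ points, and we take a line
through the origin and each point of $f(A)$.

Let $m\ge1$. Call a set or a scalar function \emph{controlled} if it has
format $O_\cF(1)$ and degree $\poly_\cF(D,r)$. The conclusion concerns only
the image $f(A)$. We may therefore compose $f$ with a controlled bijection,
or cut $A$ into $\poly_\cF(D,N,r)$ controlled pieces and treat them
separately. Pieces of dimension less than $m$ are covered by the inductive
hypothesis. Each formula used below involves at most two of the $f_i$, so
formats do not grow with $N$.

After a cell decomposition and a coordinate projection we may assume that
$A\subset\R^m$. Write the coordinates as $(x,y)\in\R^{m-1}\times\R$. Extend
each $f_i$ by zero and let $U_i$ be the dense open set given by (D) for
order one. Take a cell decomposition compatible with $A$, with the $U_i$,
and with the $O(N^2)$ controlled sets
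\begin{equation}
  \{\partial_yf_i=0\}\subset U_i,\qquad
  \{|\partial_yf_i|\le|\partial_yf_k|\}\subset U_i\cap U_k.
\end{equation}
An open cell meets every $U_i$ and hence lies in it. So we may assume that
$A$ is an open cell, that $f$ is $C^1$, and that for one index $k$
\begin{equation}
  |\partial_yf_i|\le|\partial_yf_k|\quad\text{on }A,\qquad i=1,\ldots,N,
\end{equation}
with $\partial_yf_k$ vanishing either everywhere or nowhere on $A$.

In the first case $f$ does not depend on $y$, and the inductive hypothesis
applies on the base of $A$. In the second case
$\Phi(x,y):=(x,f_k(x,y))$ is a controlled $C^1$ diffeomorphism onto an open
set, and
\begin{equation}
  \partial_y(f_i\circ\Phi^{-1})
  =(\partial_yf_i/\partial_yf_k)\circ\Phi^{-1}.
\end{equation}
Replacing $f$ by $f\circ\Phi^{-1}$, we may assume that $A$ is open and
\begin{equation}\label{eq:lip}
  A\subset\R^{m-1}\times[-1,1],\qquad
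  |\partial_yf_i|\le1\quad\text{for all }i.
\end{equation}

\subsection{Induction on the Taylor coefficients}
\label{sec:induction}

Apply (D), now with order $r+1$, to each $f_i$ extended by zero. Take a
cell decomposition compatible with $A$, with the resulting dense open sets,
and with the controlled sets $\{\partial_y^jf_i\ge0\}$ for $j\le r+1$. As
before we may assume that $A=C\odot(a,b)$ is an open cell, on which every
$f_i$ is $C^{r+1}$ and none of these derivatives changes sign. By
\eqref{eq:lip} we have $0<b-a\le2$, and for each $x\in C$ the functions
\begin{equation}
  \phi_{i,x}(t):=f_i\big(x,a(x)+t(b(x)-a(x))\big),\qquad t\in I,
\end{equation}
are $r$-regular.

Fix $\theta$ in the set $\Theta$ of Lemma~\ref{lem:one}. For $j<r$ define
$c_{\theta,j}:C\to[-1,1]^N$ by giving its $i$-th coordinate as
\begin{equation}
  c_j(\phi_{i,x},\theta)=
  \frac1{j!}\Big(\frac{\delta(\theta)(b(x)-a(x))}6\Big)^j
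  (\partial_y^jf_i)\big(x,a(x)+\theta(b(x)-a(x))\big).
\end{equation}
This formula shows that each coordinate is a controlled function of $x$.
Since $\dim C=m-1$, the inductive hypothesis applies to
\begin{equation}
  c_\theta:=(c_{\theta,0},\ldots,c_{\theta,r-1}):C\to[-1,1]^{Nr}.
\end{equation}
It provides $\poly_\cF(D,N,r)$ subspaces $W\subset(\R^N)^r$ of dimension at
most $r^{m-1}$. For each of them let $V_W\subset\R^N$ be the sum of the
projections of $W$ to the $r$ factors, so that $\dim V_W\le r^m$. We claim
that the spaces $V_W$, collected over all $\theta\in\Theta$, are as
required. Their number is $\poly_\cF(D,N,r)$.

Let $(x,y)\in A$ and write $y=a(x)+t(b(x)-a(x))$. Let $\theta$ and $\tau$ be
given by Lemma~\ref{lem:one} for this $t$; they are the same for all $i$.
Choose $W$ and $(w_0,\ldots,w_{r-1})\in W$ within $4^{m-1}2^{-r}$ of
$c_\theta(x)$. Then $\sum_j\tau^jw_j\in V_W$, and since $\sum_j|\tau|^j\le2$,
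\begin{equation}
  \Big\Vert f(x,y)-\sum_{j<r}\tau^jw_j\Big\Vert_\infty
  \le2\cdot2^{-r}+2\cdot4^{m-1}2^{-r}\le4^m2^{-r}.
\end{equation}
This proves Lemma~\ref{lem:approx}. \qed

\section{Point counting}

We use two standard height inequalities \cite[Chapter~3]{waldschmidt}. An
algebraic number $\beta\neq0$ of degree at most $g$ satisfies
\begin{equation}\label{eq:liouville}
  H(\beta)^{-g}\le|\beta|\le H(\beta)^g.
\end{equation}
If $\xi$ is an algebraic point and $P\in\Z[x_1,\ldots,x_n]$ is nonzero, of
degree at most $d$ in each variable, then
\begin{equation}\label{eq:height}
  H(P(\xi))\le\norm{P}_1\prod_iH(\xi_i)^d,
\end{equation}
where $\norm{P}_1$ is the sum of the absolute values of the coefficients.

\begin{Prop}\label{prop:hyper}
  Let $X\subset\R^n$ belong to $\Omega_{\cF,D}$, with $n\ge1$ and
  $\dim X<n$. Put $h:=2+\lceil\log_2H\rceil$ and $d:=11g(8ngh)^{n-1}$. Then
  $X(g,H)$ is covered by the zero sets of $\poly_\cF(D,g,\log H)$ nonzero
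  integer polynomials of degree less than $d$ in each variable.
\end{Prop}
\begin{proof}
  Set $N:=d^n$, $T:=2^{ndh}$ and $r:=8gndh$. These choices give
  \begin{equation}
    T\ge\max(N,H^{nd},4^n),\qquad 2^r=T^{8g},\qquad N=11g\,r^{n-1}.
  \end{equation}
  By \eqref{eq:liouville} the set $A:=X\cap[-H^g,H^g]^n$ contains $X(g,H)$.
  Apply Lemma~\ref{lem:approx} with $m=n-1$ to
  \begin{equation}
    f:A\to[-1,1]^N,\qquad
    f(x):=(T^{-g}x^\alpha)_{0\le\alpha_1,\ldots,\alpha_n<d},
  \end{equation}
  whose coordinates have format $O_\cF(1)$ and degree $\poly_\cF(D,d)$. We
  obtain $\poly_\cF(D,g,\log H)$ subspaces of dimension at most $r^{n-1}$,
  approximating $f(A)$ to within $4^{n-1}2^{-r}\le T^{1-8g}$. Fix one of
  them, $V$. It suffices to find one polynomial vanishing at every
  $\xi\in X(g,H)$ for which $f(\xi)$ is within $T^{1-8g}$ of $V$.

  Let $\pr$ be the orthogonal projection to $V$, and use orthonormal
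  coordinates on $V$. The projections of the $(T+1)^N$ points of
  $\{0,\ldots,T\}^N$ lie in a cube of side $T^3$, because
  $2T\sqrt N\le T^3$. Cut this cube into cubes of side $T^{-8g}$. Their
  number is at most $T^{(8g+3)r^{n-1}}\le T^N$, so two of the points project
  into the same one. Their difference is a nonzero $p\in\Z^N$ with
  \begin{equation}
    \norm{p}_\infty\le T,\qquad \norm{\pr p}_2\le\sqrt N\,T^{-8g}.
  \end{equation}
  Put $P:=\sum_\alpha p_\alpha x^\alpha$. For $\xi$ as above and $u:=f(\xi)$
  we have $\norm u_2\le\sqrt N$ and
  $\norm{u-\pr u}_2\le\sqrt N\,T^{1-8g}$. Hence
  \begin{equation}
    \begin{aligned}
      T^{-g}|P(\xi)|&=|\langle\pr p,u\rangle+\langle p,u-\pr u\rangle|\\
      &\le NT^{-8g}+NT^{2-8g}\le2T^{3-8g}<T^{-4g}.
    \end{aligned}
  \end{equation}
  Thus $|P(\xi)|<T^{-3g}$. But $P(\xi)$ has degree at most $g$, and height
  at most $NT\cdot H^{nd}\le T^3$ by \eqref{eq:height}. So
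  \eqref{eq:liouville} forces $P(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
  We use induction on $n$, the case $n=0$ being trivial. We may again treat
  polynomially many pieces of $X$ separately, provided they have format
  $O_\cF(1)$ and degree $\poly_\cF(D,g,\log H)$. Decompose $X$ into cells.
  An open cell is itself a block, so assume that $\dim X<n$ and apply
  Proposition~\ref{prop:hyper}.

  Let $\xi$ be a zero of one of the resulting polynomials $P$. Among the
  derivatives of $P$ that do not vanish at $\xi$, one of least order has the
  form $\partial_iQ$, where $Q=\partial^\alpha P$ and $Q(\xi)=0$. For each
  $P$ there are at most $nd^n$ possible pairs $(\alpha,i)$. Passing to the
  corresponding pieces of $X$ and permuting coordinates, we may assume that
  \begin{equation}
    X\subset\{Q=0,\ \partial_nQ\neq0\},\qquad \deg Q\le nd.
  \end{equation}
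  The fibers of $X$ over $\R^{n-1}$ are then finite. After another cell
  decomposition, $X$ is the graph of a continuous function
  $\sigma:X'\to\R$ over a cell $X'\subset\R^{n-1}$.

  The projection sends $X(g,H)$ into $X'(g,H)$. By induction the latter is
  covered by $\poly_\cF(D,g,\log H)$ blocks $B'\subset X'$ of degree
  $\poly_n(g,\log H)$. It remains to check that the graph $B\subset X$ of
  $\sigma|_{B'}$ is a block of degree $\poly_n(g,\log H)$.

  It is definable and connected. Suppose $B'$ is open in
  $M':=M(Q_1,\ldots,Q_c)$. The $Q_i$ do not involve $x_n$ and
  $\partial_nQ\neq0$ on $B$, so $B\subset M:=M(Q_1,\ldots,Q_c,Q)$. Near a
  point of $B$, the implicit function theorem presents $\{Q=0\}$ as the
  graph of a function of $x_1,\ldots,x_{n-1}$, and $M$ as the graph of its
  restriction to $M'$. Since $\sigma$ is continuous, it agrees with this
  function near the projected point. As $B'$ is open in $M'$, it follows
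  that $B$ is open in $M$.
\end{proof}

\end{document}
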